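# Gravitational Wave Production After Black Hole Reheating: From the Sound Cascade to a Ceiling on the Low-Frequency Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gravitational waves (GWs) emitted by the sound waves that evaporating primordial black holes (PBHs) leave in the plasma, including the nonlinear interactions of these waves. Within the kinetic theory of weak acoustic turbulence, we prove that the GW energy fraction above a frequency $f$ is at most $\langle v^2\rangle(f_{\rm RH}/f)^2$, for every initial sound spectrum. Here $v$ is the plasma velocity and $f_{\rm RH}$ is the Hubble frequency at reheating. The peak generated by PBH density fluctuations therefore saturates: its amplitude becomes linear in the sound energy, and its $f^{11/3}$ slope flattens to $f^{1/3}$. We obtain a ceiling that is independent of the PBH abundance and of the earlier equation of state. In this framework, the $\Delta N_{\rm eff}$ limit derived from this peak disappears even for PBHs of equal mass.

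## I. Introduction

Gravitational waves are one of the few probes of the Universe before nucleosynthesis. They are especially useful for PBHs lighter than about $10^8$ g, which can dominate the energy density and then evaporate completely.

Gross, Kpatcha, Mambrini, Olea-Romacho and Roshan [1] assembled the GW spectrum of PBHs formed in an inflaton background. They found three peaks of similar height, due to Hawking emission, inflaton scattering and PBH density fluctuations. Only the last lies in the band of interferometers. It arises because evaporation turns the Poisson fluctuations of the PBHs into sound waves, which then radiate resonantly [2–6]. Its amplitude grows quickly with the initial PBH fraction $\beta$, and the limit on $\Delta N_{\rm eff}$ has been used to bound $\beta$ [1,5,6].

This prediction has since been refined. Gouttenoire, Leister and Schwaller [7] and He, Ma, Sasaki and Takhistov [8] showed that a spread in PBH masses strongly suppresses the peak. For a monochromatic population they retain the large signal and the $\Delta N_{\rm eff}$ limit. Domènech and Chluba [9] included viscous damping. Domènech and Leister [10] studied nonlinear structure formation with gradual reheating, and noted that sudden reheating would produce blast waves.

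The calculations of the resonant peak in Refs. [1–9] treat the sound as linear. However, two sound waves that can merge into a graviton can also merge with other waves and feed a cascade to small scales. Both rates are quadratic in the sound energy. Their ratio is therefore independent of the amplitude, and of order $(\mathcal H/q)^2$ for sound of wavenumber $q$. In this work, we turn this observation into an inequality that holds in every frequency band.

Several of our ingredients are known. The emission rate is that of the sound shell model [11]. Acoustic cascades, shocks and finite source lifetimes have been studied in other cosmological settings [12–15]. The kinetic equation for sound goes back to Refs. [16–18], and Soffer and Tran [19] used monotone functionals of it to prove the energy cascade. What is new is a family of such functionals whose decrease controls the GW emission, and the consequences for PBHs.

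We assume throughout that the sound is weak, $\langle v^2\rangle\ll1$, isotropic and randomly phased, and that it follows the three-wave kinetic equation. This equation is a statistical closure of the fluid equations. Our inequalities are proved within it, and Sec. III C examines how much they depend on it.

In Sec. II we derive the emission rate and recover the linear result. In Sec. III we include the cascade and prove our main result, Eq. (17). We apply it to PBH domination in Sec. IV before concluding.

## II. Gravitational waves from sound waves

### A. Generalities

Let $\tau$ be the conformal time elapsed since evaporation. The conformal Hubble rate is $\mathcal H=k_{\rm RH}/(1+k_{\rm RH}\tau)$ and the sound speed is $c_s=1/\sqrt3$. We consider comoving wavenumbers $q\gg k_{\rm RH}$ and describe the sound by its velocity spectrum $u(q,\tau)$:

$$
\mathcal V=\langle v^2\rangle=\int_0^\infty u\,dq,\qquad g=\frac uq,\qquad N=\int_0^\infty g\,dq. \tag{1}
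$$

The quantity $N$ is proportional to the phonon number. A subscript $0$ on $u$, $g$, $\mathcal V$ or $N$ denotes the value at $\tau=0$.

The PBHs heat the plasma in proportion to their local density. We treat their density contrast $\delta_{\rm BH}$ as fixed during the last stage of evaporation, and call $j(\tau')\ge0$ the heating history, normalized to unit integral. The radiation contrast is then

$$\delta_r(q,\tau)=\delta_{\rm BH}(q)\int d\tau' j(\tau')\cos[c_sq(\tau-\tau')].$$

It oscillates with amplitude $S(q)\delta_{\rm BH}$, where $S\le1$ is the modulus of the Fourier transform of $j$. This step does not require $\delta_{\rm BH}\ll1$. The velocity amplitude is $\sqrt3/4$ times the density amplitude, so averaging over oscillations gives

$$
q\,u_0(q)=\frac{3}{32}S^2\,\mathcal P_\delta(q),\qquad \mathcal P_\delta=\frac49\Big(\frac q{k_{\rm RH}}\Big)^4\mathcal P_\Phi, \tag{2}
$$

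where the second relation is the Poisson equation.

For PBHs of equal mass $M_{\rm in}$, formed in a background with equation of state $w$, the input used for the peak in Ref. [1] is [3,5,6]

$$
S=\Big(\sqrt{\tfrac23}\,\frac q{k_{\rm RH}}\Big)^{-1/3},\qquad
\mathcal P_\Phi=\frac{2}{3\pi}\Big(\frac q{k_{\rm UV}}\Big)^3\Big[5+\frac{q^2}{C(w)k_{\rm BH}^2}\Big]^{-2}, \tag{3}
$$

for $q<k_{\rm UV}$. Here $k_{\rm UV}$ is the inverse PBH separation, $k_{\rm BH}$ is the horizon scale at the onset of PBH domination, and $C(1/3)\simeq1.11$. With $\gamma\simeq0.2$ the collapse efficiency and $m=M_{\rm in}/10^4\,$g, one has [1,6]

$$
\frac{k_{\rm BH}}{k_{\rm UV}}=\sqrt2\,\gamma^{1/3}\beta^{\frac{1+w}{6w}},\qquad
R\equiv\frac{k_{\rm UV}}{k_{\rm RH}}\simeq2.3\times10^6\,m^{2/3},\qquad
f_{\rm RH}\simeq7\times10^{-4}\,m^{-3/2}\ {\rm Hz}. \tag{4}
$$

For $k_{\rm BH}\ll q<k_{\rm UV}$ the sound spectrum is a power law,

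$$
u_0=\frac73\,\mathcal V_0\,\frac{q^{4/3}}{k_{\rm UV}^{7/3}},\qquad
\mathcal V_0=\frac{(3/2)^{1/3}}{84\pi}\,C^2\Big(\frac{k_{\rm BH}}{k_{\rm UV}}\Big)^4R^{10/3}. \tag{5}
$$

At smaller $q$, this power law is an upper bound on the spectrum given by Eq. (3).

### B. The gravitational wave spectrum

We write $\Omega_{\rm GW}$ for the GW energy in a specified band, divided by the radiation energy. Its present value is $\Omega_{\rm GW,0}h^2\simeq1.6\times10^{-5}\,\Omega_{\rm GW}$, and $\Delta N_{\rm eff}\simeq2.9\,\Omega_{\rm GW}$. Both factors are up to twice as large for the heaviest PBHs, which reheat below the electroweak scale.

Tensor modes obey

$$h_{ij}''+2\mathcal Hh_{ij}'+k^2h_{ij}=8\mathcal H^2(v_iv_j)^{\rm TT},$$

and $\Omega_{\rm GW}=\langle h'_{ij}h'_{ij}\rangle/12\mathcal H^2$. Solving for $ah_{ij}$ and applying Wick's theorem gives

$$
\frac{d\Omega_{\rm GW}}{d\tau}=\frac83\mathcal H^2\!\int\!\frac{d^3k\,d^3q}{(2\pi)^6}P_v(q)P_v(p)\frac{Q^4}{q^2p^2}\int_{-\infty}^{\infty}\! dt\,\cos(kt)\cos(c_sqt)\cos(c_spt). \tag{6}
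$$

Here $P_v=2\pi^2u/q^2$, $p=|\mathbf k-\mathbf q|$, and $Q$ is the component of $\mathbf q$ transverse to $\mathbf k$. We have kept the resonant emission only. Transient terms have a total size of order $\mathcal V^2(k_{\rm RH}/q)^2$, which is smaller than the bounds below by a factor $\mathcal V$.

The time integral equals $\frac\pi2\delta(k-c_s(q+p))$. Define $s=q+p$ and $y=|q-p|/s$. On resonance,

$$k=\frac s{\sqrt3},\qquad Q^2=\frac{s^2(1-3y^2)}6,\qquad qp=\frac{s^2(1-y^2)}4.$$

Using $d^3k\,d^3q=8\pi^2kqp\,dk\,dq\,dp$, we obtain

$$
\frac{d\Omega_{\rm GW}}{d\tau}=B\,\mathcal H^2\!\iint dq\,dp\;g_qg_p\,s\,W(y),\qquad
B=\frac{8\pi}{27\sqrt3},\qquad W=\Big(\frac{1-3y^2}{1-y^2}\Big)^2, \tag{7}
$$

with $W=0$ for $y>1/\sqrt3$.

Linear theory freezes $g$ at its initial value. Inserting Eq. (5) and using $\int\mathcal H^2d\tau=k_{\rm RH}$, we find for $k<(\sqrt3-1)k_{\rm UV}$

$$
\frac{d\Omega_{\rm lin}}{d\ln k}=2\Theta\;C^4\frac{c_s^{7/3}(1-c_s^2)^2}{576\times6^{1/3}\pi}\Big(\frac{k_{\rm BH}}{k_{\rm UV}}\Big)^8R^{17/3}\Big(\frac k{k_{\rm UV}}\Big)^{11/3}, \tag{8}
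$$

where $\Theta=\int_{-1}^1(1-x^2)^2(1-x^2/3)^{-5/3}dx\simeq1.2$. Apart from $\Theta$, which they replace by a step function, this is the peak formula of Ref. [1]. It includes the factor 2 that they restore in their figures. The integrated energy is

$$
\Omega_{\rm lin}=\frac{392B}{33}\,\frac{\mathcal V_0^2}{R}\int_0^{1/\sqrt3}\frac{W\,(1-y^2)^{1/3}}{(1+y)^{11/3}}\,dy\simeq1.24\,\frac{\mathcal V_0^2}{R}. \tag{9}
$$

Equation (9) already shows a problem. Reaching $\Delta N_{\rm eff}=0.3$ requires $\mathcal V_0\simeq0.3\sqrt R$, or several hundred for $M_{\rm in}=10^4$ g. No fluid has $\langle v^2\rangle>1$. As we show next, linear theory fails much earlier, at $\mathcal V_0\sim1/R$.

## III. The sound cascade

### A. Generalities

Inside the horizon, the radiation fluid obeys its flat-space equations in comoving variables. A plane wave moving in one direction has characteristic speed $(v+c_s)/(1+vc_s)$. To second order it therefore satisfies

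$$\partial_\tau v+\big(c_s+\tfrac23v\big)\partial_xv=0.$$

Three sound waves are resonant only when they are collinear, so this equation fixes their coupling.

We expand $\mathbf v=\int\frac{d^3q}{(2\pi)^3}\hat{\mathbf q}\,\xi_{\mathbf q}e^{i(\mathbf q\cdot\mathbf x-c_sq\tau)}+{\rm c.c.}$, where $\xi_{\mathbf q}$ has power spectrum $\pi^2g_q/q$. The merging of two nearly collinear waves is described by

$$
\xi_{\mathbf s}'\supset-\frac{is}{3}\int\frac{d^3q}{(2\pi)^3}\,\xi_{\mathbf q}\,\xi_{\mathbf s-\mathbf q}\,e^{ic_s(s-q-p)\tau},\qquad p=|\mathbf s-\mathbf q|.
$$

For random phases, the power spectrum at $\mathbf s$ grows at the rate

$$
2\Big(\frac s3\Big)^2\int\frac{d^3q}{(2\pi)^3}\,\frac{\pi^4g_qg_p}{qp}\;2\pi\,\delta\big(c_s(s-q-p)\big).
$$

We have $d^3q=(2\pi/s)\,qp\,dq\,dp$ on the domain $q+p\ge s$. The resonance lies on the boundary of this domain and contributes one half [17,18]. The gain term is thus $As^2\int_0^sg_qg_{s-q}\,dq$, with

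$$
A=\frac{\pi}{6\sqrt3},\qquad \frac BA=\frac{16}9. \tag{10}
$$

The inverse process enters through the usual combination $n_qn_p-n_{q+p}(n_q+n_p)$ of the occupation numbers $n_q\propto g_q/q^2$. Adding a viscosity $\nu$, which may be arbitrarily small, gives the kinetic equation [16–18]

$$
\begin{aligned}
\partial_\tau g_s&=\int_0^sJ(q,s-q)\,dq-2\int_0^\infty J(s,q)\,dq-\nu s^2g_s,\\
J(q,p)&=A\big[(q+p)^2g_qg_p-g_{q+p}\,(p^2g_q+q^2g_p)\big].
\end{aligned} \tag{11}
$$

We consider non-negative solutions for which the moments $\int q^ng\,dq$ with $-1\le n\le3$ are finite.

Collecting the terms proportional to $g_q$ gives $\partial_\tau g_q\ge-\Gamma_qg_q$, with

$$
\Gamma_q=8Aq\,\mathcal V+4A\int_0^q(q-p)^2g_p\,dp+\nu q^2\;\le\;8Aq\,\mathcal V+4Aq^2N+\nu q^2. \tag{12}
$$

The first term is Landau–Rumer damping [20]. At $q=k_{\rm UV}$ it exceeds the Hubble rate once $\mathcal V_0R\gtrsim1$.

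### B. Bound on the gravitational wave spectrum

Multiply Eq. (11) by a function $\varphi(s)\ge0$ and integrate. In the terms containing $g_{q+p}$, take $q+p$ as an integration variable. With $\Delta(q,p)=\varphi(q)+\varphi(p)-\varphi(q+p)$, the result is

$$
\frac{d}{d\tau}\int g\,\varphi\,dq\le-A\iint g_qg_p\,D(q,p)\,dq\,dp. \tag{13}
$$

The inequality comes only from dropping the viscous term. The kernel $D$ is symmetric. For $q\ge p$, and with $F(q)=q^2\varphi(q)$, it reads

$$
\begin{aligned}
D&=(q+p)^2\Delta(q,p)-(q-p)^2\Delta(q-p,p)\\
&=\frac{4q}{p}F(p)+\frac{2p^2}{q^2}F(q)+\big[2F(q)-F(q+p)-F(q-p)\big].
\end{aligned} \tag{14}
$$

The choice $\varphi=q$ gives $D=0$, and $\varphi=1$ gives $D=4qp$. Hence

$$
\mathcal V'\le0,\qquad N'\le-4A\mathcal V^2. \tag{15}
$$

To control the GWs emitted in a band $k_1<k<k_2$, we choose

$$
F(q)=\min\Big(\frac{q^3}{\kappa_1^2},\;q,\;\kappa_2\Big),\qquad \kappa_1=\frac{\sqrt3}{2}k_1,\qquad\kappa_2=\frac{\sqrt3+1}{2}k_2. \tag{16}
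$$

The first entry is omitted if $k_1=0$, and the last if $k_2=\infty$. The argument has three steps.

*First, $D\ge0$ for all pairs.* Suppose $q<\kappa_1$. Then $F$ equals $q^3/\kappa_1^2$ at $q$ and takes the same cubic form at $p$, and it does not exceed this cubic at $q\pm p$. So $D$ is at least its value for a pure cubic, which is zero. Suppose instead $q\ge\kappa_1$. Then $F$ lies below the concave function $\min(q,\kappa_2)$ and coincides with it at $q$. The bracket in Eq. (14) is therefore non-negative, and so are the other two terms.

*Second, $D$ is large for the pairs that radiate into the band.* These pairs have $\sqrt3k_1\le s\le\sqrt3k_2$ and $y\le1/\sqrt3$. Their larger member $q=s(1+y)/2$ lies between $\kappa_1$ and $\kappa_2$, so $F(q)=q$. Since $\kappa_1\le s/2$, their smaller member satisfies $F(p)\ge p\,(2p/s)^2=p\,(1-y)^2$. Dropping the bracket in Eq. (14),

$$
D\ge s(1-y)^2\Big[2(1+y)+\frac1{1+y}\Big]\ge s\,(1-y)^2(3+y).
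$$

*Third, this dominates the emission kernel.* We have $W\le(1-2y^2)^2$. Setting $y=(1+x)/4$, so that $-1\le x<4/3$, one finds

$$
64\big[27(1-y)^2(3+y)-64(1-2y^2)^2\big]=23-71x+x^2(829-229x-64x^2).
$$

The last parenthesis exceeds 400 on this interval, and $23-71x+400x^2$ has no real root. The expression is therefore positive, and $sW\le\frac{27}{64}D$ for every pair that radiates into the band.

We now combine Eqs. (7), (10) and (13), and use $\mathcal H\le k_{\rm RH}$. The emission rate in the band obeys

$$
\frac{d\Omega_{\rm GW}}{d\tau}\le-\frac{16}{9}\cdot\frac{27}{64}\,k_{\rm RH}^2\,\frac{d}{d\tau}\int g\,\varphi\,dq.
$$

Since $\int g\varphi\,dq$ stays non-negative, integrating over all times gives our main result:

$$
\boxed{\;\Omega_{\rm GW}[k_1,k_2]\le\frac34\,k_{\rm RH}^2\int_0^\infty dq\;u_0(q)\,\min\Big(\frac{4}{3k_1^2},\;\frac1{q^2},\;\frac{(\sqrt3+1)\,k_2}{2q^3}\Big)\;} \tag{17}
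$$

It holds for every initial sound spectrum and every viscosity. The PBH mass function, the clustering and the earlier equation of state enter only through $u_0$. Two special cases are

$$
\Omega_{\rm GW}^{\rm tot}\le\frac34\int dq\,u_0\,\frac{k_{\rm RH}^2}{q^2},\qquad\qquad
\Omega_{\rm GW}(>f)\le\mathcal V_0\Big(\frac{f_{\rm RH}}f\Big)^2. \tag{18}
$$

### C. Dependence on the closure

Simulations of weak, non-dispersive sound find the Zakharov–Sagdeev spectrum predicted by Eq. (11) [21]. Nevertheless, corrections to the triad rate are not parametrically small. Over a time $1/(q\mathcal V)$, the resonant waves fill a cone of angle $\sqrt{\mathcal V}$. The velocity carried by this cone is of order $\mathcal V$, so it steepens on that same time scale. The numerical constants in Eq. (17) should thus be regarded as closure dependent.

The high-frequency scaling survives in a much wider class of closures. Multiply $J(q,p)$ by a symmetric factor $\chi(q,p)$, which may depend on time and on $g$. Assume only that $\chi\ge\chi_{\min}>0$ and that $q^2\chi(q,p)$ does not decrease with $q$.

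We use the test function of Ref. [19], $\varphi=\min(q,\kappa)$, with $\kappa=(\sqrt3-1)k/2$. It is concave, so $\Delta(q,p)$ is non-negative and does not decrease with $q$. The first line of Eq. (14) becomes

$$
D=\chi(q,p)(q+p)^2\Delta(q,p)-\chi(q-p,p)(q-p)^2\Delta(q-p,p)\ge2\chi_{\min}\,qp\,\Delta(q,p).
$$

When $q,p\ge\kappa$ we have $\Delta=\kappa$. So $\int g\varphi\,dq$ decreases at a rate of at least $2A\chi_{\min}\kappa\,\mathcal V_>^2$, where $\mathcal V_>=\int_\kappa^\infty u\,dq$.

Only pairs with $q,p\ge\kappa$ and $s\ge\sqrt3k$ radiate above $k$. Since $W\le1-y^2$, Eq. (7) bounds their emission rate by $4Bk_{\rm RH}^2\mathcal V_>^2/(\sqrt3k)$. Comparing the two rates and integrating,

$$
\Omega_{\rm GW}(>k)\le\frac{6}{\chi_{\min}}\,\frac{k_{\rm RH}^2}{k^2}\int dq\,u_0\min\Big(1,\frac\kappa q\Big)\le\frac{6}{\chi_{\min}}\,\mathcal V_0\,\frac{k_{\rm RH}^2}{k^2}. \tag{19}
$$

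Stronger sound forms shocks and decays at the faster rate $q\sqrt{\mathcal V}$ [14,15,21]. The usual finite-lifetime estimate [13] then gives $\Omega_{\rm GW}\sim\mathcal V_0^{3/2}(k_{\rm RH}/q)^2$, which lies below our upper bounds. This is only an estimate, and the lower bounds of the next section would not apply in that regime.

## IV. Primordial black hole domination

### A. Peak gravitational wave amplitude from density fluctuations

We first take the spectrum of Eq. (5) as the initial condition. It has $\int u_0q^{-2}dq=7\mathcal V_0/k_{\rm UV}^2$, which gives an upper bound through Eq. (18).

For a lower bound, note that $N_0=7\mathcal V_0/4k_{\rm UV}$. By Eqs. (12) and (15), every mode with $q\le k_{\rm UV}$ satisfies $g\ge g_0e^{-\bar\Gamma\tau}$, where $\bar\Gamma=15A\mathcal V_0k_{\rm UV}+\nu k_{\rm UV}^2$. We insert this in Eq. (7), together with $\mathcal H\ge k_{\rm RH}e^{-k_{\rm RH}\tau}$, and obtain

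$$
\frac{\Omega_{\rm lin}}{2+30A\,\mathcal V_0R+2\nu k_{\rm UV}^2/k_{\rm RH}}\;\le\;\Omega_{\rm GW}^{\rm tot}\;\le\;\frac{21}{4}\,\frac{\mathcal V_0}{R^2}. \tag{20}
$$

When the cascade is much faster than both expansion and viscosity, this becomes

$$
0.13\,\frac{\mathcal V_0}{R^2}\le\Omega_{\rm GW}^{\rm tot}\le5.25\,\frac{\mathcal V_0}{R^2}. \tag{21}
$$

The upper bound is thus sharp up to a constant. The amplitude scales as

$$
\Omega_{\rm GW}^{\rm tot}\sim\beta^{\frac{2(1+w)}{3w}}M_{\rm in}^{8/9},\qquad\text{instead of}\qquad\Omega_{\rm lin}\propto\beta^{\frac{4(1+w)}{3w}}M_{\rm in}^{34/9}. \tag{22}
$$

The table compares the two predictions for $M_{\rm in}=10^4$ g and $w=1/3$, where $\mathcal V_0\simeq4\times10^{18}\beta^{8/3}$. The first and third rows are benchmarks of Ref. [1], and the last row is their $\Delta N_{\rm eff}$ limit.

| $\beta$ | $\mathcal V_0$ | $\Omega_{\rm lin}$ | Upper bound, Eq. (20) |
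|---|---|---|---|
| $10^{-8}$ | $1.9\times10^{-3}$ | $1.9\times10^{-12}$ | $1.9\times10^{-15}$ |
| $3\times10^{-8}$ | $3.5\times10^{-2}$ | $6.6\times10^{-10}$ | $3.5\times10^{-14}$ |
| $10^{-7}$ | $0.9$ | $4\times10^{-7}$ | $9\times10^{-13}$ (extrapolated) |
| $1.1\times10^{-6}$ | $5\times10^2$ | $0.1$ | no such fluid state |

Even in the first row, where the sound is very weak, the cascade removes three orders of magnitude.

### B. The shape of the spectrum

Write Eq. (5) as $u_0=b\,q^{4/3}$, and let $K(k)=k\,u_0(k)$. We consider wavenumbers $k\le k_{\rm UV}/\sqrt3$ that are saturated, meaning $AkK(k)\ge\max(k_{\rm RH},\nu k^2)$.

The function $F=\min(q,\kappa)$ is a special case of Eq. (16), so at all times

$$
\int u\,\min\Big(\frac1{q^2},\frac\kappa{q^3}\Big)dq\le\frac92\,b\,\kappa^{1/3}. \tag{23}
$$

Taking $\kappa=(\sqrt3+1)k$ in Eq. (17) gives $\Omega_{\rm GW}[k,2k]\le4.8\,K(k)\,k_{\rm RH}^2/k^2$.

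For a matching lower bound, we must show that shorter waves decay before they damp the waves near $k$. The inequality $1/q\le1/\kappa+\kappa/4q^2$ for $q\le\kappa$, together with Eq. (23), gives $N\le\mathcal V/\kappa+\frac98b\kappa^{4/3}$. Choosing $\kappa=(\mathcal V/b)^{3/7}$ yields $N\le\frac{17}8b^{3/7}\mathcal V^{4/7}$.

Equation (15) then becomes $N'\le-4A(8N/17)^{7/2}b^{-3/2}$. It also implies $2A\tau\,\mathcal V(\tau)^2\le N(\tau/2)$. Integrating the first inequality and using the second,

$$
N\le1.15\,b^{3/5}(A\tau)^{-2/5},\qquad\mathcal V\le0.88\,b^{3/10}(A\tau)^{-7/10}.
$$

Inserting these in Eq. (12),

$$
\int_0^\tau\Gamma_q\,d\tau'\le24X+8X^2+\nu q^2\tau,\qquad X=\big[AqK(q)\tau\big]^{3/10}.
$$

Let $\tau_1=\epsilon/[AkK(k)]$ with $\epsilon=(30\sqrt3)^{-10/3}$. For $q\le\sqrt3k$ and $\tau\le\tau_1$ we have $X\le1/30$, so $g_q\ge g_{0,q}/e$. We also have $k_{\rm RH}\tau_1\le\epsilon$.

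Pairs with $q,p\in[\sqrt3k/2,\sqrt3k]$ radiate into $[k,2k]$ with $W\ge9/16$. By Eq. (7), they emit at least a fixed multiple of $k_{\rm RH}^2\tau_1K(k)^2/k$. We conclude that

$$
c_1\,K(k)\frac{k_{\rm RH}^2}{k^2}\le\Omega_{\rm GW}[k,2k]\le4.8\,K(k)\frac{k_{\rm RH}^2}{k^2},\qquad K(k)\frac{k_{\rm RH}^2}{k^2}\propto k^{1/3}, \tag{24}
$$

where $c_1>0$ is a pure number. Our value of $c_1$ is small, so Eq. (24) fixes the exponent rather than the normalization. The $k^{11/3}$ rise is replaced by $k^{1/3}$ above $k\sim k_{\rm UV}(\mathcal V_0R)^{-3/10}$.

### C. Constraints on $\beta$

At large $\beta$ the PBHs cluster nonlinearly, and Eq. (3) cannot be trusted up to $k_{\rm UV}$. Linear calculations then depend strongly on the chosen cutoff [6,7]. Equation (17) avoids this problem because it weights large scales.

The Newtonian binding energy per unit mass of the PBH distribution, coarse-grained at $k_{\rm UV}$, is

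$$U=-\frac12\langle\Phi\,\delta_{\rm BH}\rangle=\frac34\int^{k_{\rm UV}} d\ln q\,\frac{k_{\rm RH}^2}{q^2}\,\mathcal P_\delta.$$

Equations (2) and (18), with $S\le1$, give

$$
\Omega_{\rm GW}^{\rm tot}\le\frac3{32}\,U+\frac{3\mathcal V_0}{4R^2}. \tag{25}
$$

The last term accounts for any sound at $q>k_{\rm UV}$. This relation holds for the fully nonlinear $\mathcal P_\delta$ and for any mass function, provided the resulting sound is weak. Reaching $\Delta N_{\rm eff}=0.3$ would require a binding energy comparable to the rest mass of the PBHs.

For an explicit ceiling, we use the fact that the bracket in Eq. (3) is at least 5. With $z=q/k_{\rm RH}$, this gives an envelope that is independent of $\beta$ and $w$:

$$
q\,u_0\le q\,u_{\rm env}=\frac{(3/2)^{1/3}}{900\pi}\,\frac{z^{19/3}}{R^3}. \tag{26}
$$

Define $q_*$ by $\int_0^{q_*}u_{\rm env}\,dq=\mathcal V_0$, so that

$$z_*\simeq4.7\times10^3\,\mathcal V_0^{3/19}m^{6/19}.$$

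We assume Eq. (26) only for $q\le q_*$, and leave smaller scales arbitrary. This covers any cutoff, as well as the stronger suppression found for extended mass functions [7,8]. It does not include an additional adiabatic seed, which can be inserted separately in Eq. (17).

For any positive decreasing function $\psi$,

$$
\int u_0\psi\,dq=\int u_0\,[\psi-\psi(q_*)]\,dq+\psi(q_*)\mathcal V_0\le\int_0^{q_*}u_{\rm env}\,\psi\,dq. \tag{27}
$$

Taking $\psi=q^{-2}$ in Eq. (18) gives $\Omega_{\rm GW}^{\rm tot}\le\frac{57}{52}\mathcal V_0/z_*^2$. Today this reads

$$
\Omega_{\rm GW,0}^{\rm tot}h^2\lesssim8\times10^{-13}\;\mathcal V_0^{13/19}\Big(\frac{10^4\,{\rm g}}{M_{\rm in}}\Big)^{12/19}. \tag{28}
$$

Even when extrapolated to the kinematic limit $\mathcal V_0=1$, it implies $\Delta N_{\rm eff}\lesssim5\times10^{-5}$ for all $M_{\rm in}\ge1$ g.

We can repeat the argument for the wider class of closures, using Eq. (19) with $k=k_{\rm RH}$ and $\psi=1/q$. This gives $\Delta N_{\rm eff}\lesssim0.03/\chi_{\min}$ over the same mass range. The limit $0.3$ is therefore not reached for any $\chi_{\min}\gtrsim0.1$.

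### D. Summary

The Hawking and inflaton peaks of Ref. [1] are not sourced by sound and are unchanged. The third peak is bounded by Eq. (28), which lies well below the Hawking peak, $\Omega_{\rm GW,0}\simeq8.5\times10^{-8}$ in Ref. [1], for every mass. The three peaks can no longer have similar heights.

The band limits in Eq. (17) also restrict the reach of ground-based detectors. For $M_{\rm in}\ge10^5$ g, Eq. (18) gives

$$\Omega_{\rm GW,0}(>1\,{\rm Hz})\,h^2\lesssim10^{-14}\,\mathcal V_0.$$

For the band below 1 kHz, Eqs. (17) and (27) with $\psi=q^{-3}$ give

$$\Omega_{\rm GW,0}(<1\,{\rm kHz})\,h^2\lesssim4\times10^{-10}\,\mathcal V_0^{10/19}m^{21/38}.$$

This bound increases with mass while Eq. (28) decreases. The smaller of the two never exceeds $3\times10^{-11}$, which is below the broadband reach of second-generation interferometers. The bounds still leave room for a signal in more sensitive decihertz and third-generation detectors, for $M_{\rm in}\lesssim10^4$ g.

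## V. Conclusion

We have included the nonlinear evolution of sound in the GW spectrum from PBH reheating. The cascade that destroys the sound controls its GW emission in every band, as expressed by Eq. (17). The low-frequency peak then becomes linear in the sound energy, flattens to $f^{1/3}$, and stays below a ceiling that does not depend on $\beta$ or $w$. Earlier work relaxed the $\Delta N_{\rm eff}$ limit by broadening the mass function. Here it is removed for equal masses as well.

These statements are proved for the three-wave kinetic equation, and the high-frequency bound extends to the closures of Sec. III C. We have not derived them from the fluid equations themselves. They do not cover relativistic blast waves with $\mathcal V_0\sim1$, or GWs emitted before evaporation by PBH formation, halos and mergers. Since Eq. (17) makes no reference to the origin of the sound, it also applies to other sudden reheating scenarios and to weak first-order phase transitions.
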